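\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}

\title{Sharp forms of the correspondence between\\ indefinite nilsolitons and Einstein solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

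\begin{document}
\maketitle

\begin{abstract}
Conti and Rossi related indefinite nilsolitons to Einstein solvmanifolds that are assumed to be standard and pseudo-Iwasawa. We remove both assumptions for the Carnot extension of any two-step nilpotent Lie algebra, and hence for all solvmanifolds with a generic two-step nilradical, in an explicit range of dimensions. Every Einstein metric of nonzero scalar curvature then comes from a nilsoliton on the nilradical or on a canonical subquotient. For nilsolitons of any step, we prove an unconditional extension theorem and new restrictions on the derivation. We also answer three questions of Conti and Rossi. In particular, the nilradical determines the Lie algebra of the rank-one Einstein extension of a nilsoliton in dimension at most $7$, but not in dimension $8$.
\end{abstract}

\section{Known results and new results}

Metrics are nondegenerate and of arbitrary signature. A \emph{nilsoliton} is a metric nilpotent Lie algebra $\n$ with
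\[\Ric=\lambda I+D,\qquad D\in\Der\n .\]
A \emph{standard decomposition} of a metric Lie algebra is an orthogonal sum $\s=\n\oplus\fa$ of a nilpotent ideal and an abelian subalgebra. It is \emph{pseudo-Iwasawa} if $\ad\fa$ consists of self-adjoint maps. Define $H\in\s$ by $\ip{H,x}=\tr\ad x$.

In the Riemannian case, Einstein solvmanifolds reduce to nilsolitons by work of Heber and Lauret \cite{He,L1,L2}. In arbitrary signature, Conti and Rossi \cite{CR} proved the following.

\begin{itemize}
\item[(K1)] \cite[Theorem 3.9]{CR}. A pseudo-Iwasawa algebra is Einstein with constant $\lambda$ if and only if $\Ric_\n=\lambda I+\ad H|_\n$ and $\tr(\ad x\ad y)=-\lambda\ip{x,y}$ for $x,y\in\fa$.

\item[(K2)] \cite[Corollary 4.7]{CR}, first proved by Yan \cite{Y}. If $\tr D\ne0$, a nilsoliton metric extends to a pseudo-Iwasawa Einstein metric with constant $\lambda$ on $\n\rtimes_D\R$. Other extension results in \cite{CR,YD} need further hypotheses.

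\item[(K3)] \cite[Theorem 2.1]{CR}. The semisimple part of $D$ is $-\lambda N$, where $N$ is a Nikolayevsky derivation. This means that $N$ is semisimple and $\tr(NX)=\tr X$ for all $X\in\Der\n$. Such an $N$ has rational eigenvalues and is unique up to automorphism \cite{N}. The nilpotent part of $D$ lies in the null space of the trace form on $\Der\n$.
\end{itemize}

Without the pseudo-Iwasawa hypothesis, the known results are mainly counterexamples. Nonstandard Einstein solvmanifolds appear in \cite{CR,R}. Conti, Rossi and Segnan Dalmasso \cite{CRS} construct standard ones that are not isometric to extensions of nilsolitons, even with Heisenberg nilradical. So any hypothesis-free version of (K1) must restrict the Lie algebra.

\subsection*{Removing the hypotheses on the metric}

Let $\n=\fv\oplus\z$ be two-step nilpotent, with $\z=[\n,\n]$, $p=\dim\z$ and $q=\dim\fv$. Let $\delta$ be the derivation equal to $1$ on $\fv$ and $2$ on $\z$. The \emph{Carnot extension} of $\n$ is $\n\rtimes_\delta\R$. Given a metric on $\n$, put
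\[W=\z\cap\z^\perp,\qquad m=\dim W,\qquad \fc=W^\perp/W=(\z^\perp/W)\oplus(\z/W).\]
We call the metric Lie algebra $\fc$ the \emph{core}. It has a self-adjoint derivation $\delta_\fc$, equal to $1$ and $2$ on the two summands. If $m=0$, then $\fc=\n$.

\begin{main}\label{A}
Let $\s$ be the Carnot extension of any two-step nilpotent Lie algebra $\n$.
\begin{itemize}
\item[(a)] An Einstein metric on $\s$ has constant $\lambda\ne0$ if and only if $\n$ is nondegenerate.
\item[(b)] Fix $\lambda\neq0$. Restriction to $\n$ is a bijection from the Einstein metrics on $\s$ with constant $\lambda$, modulo $\Aut\s$, onto the metrics on $\n$, modulo $\Aut\n$, such that
\[m\in\{0,\,2p-q\}\qquad\text{and}\qquad\Ric_\fc\in\lambda I+\R\delta_\fc .\]
\item[(c)] Such an Einstein metric is pseudo-Iwasawa if and only if $m=0$.
\end{itemize}
\end{main}

Consider the condition
\begin{equation}\tag{$*$}
\Der\n=\R\delta\oplus\Hom(\fv,\z).
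\end{equation}
It holds for an open dense set of brackets when $q\ge7$ and $3\le p<q(q-1)/4$; see Lemma~\ref{generic}.

\begin{cor}
Suppose that $\n$ satisfies $(*)$ and $\lambda\ne0$. Then Theorem~\ref{A} describes all Einstein solvable Lie algebras with nilradical $\n$ and constant $\lambda$. In particular, all are standard.

If $q<p$ or $q\ge2p$, all are pseudo-Iwasawa, and up to isomorphism they correspond bijectively to the nilsoliton metrics on $\n$ with constant $\lambda$. This range is sharp: if $p\le q<2p$, the Carnot extension of a generic $\n$ has an Einstein metric with constant $\lambda$ that is not pseudo-Iwasawa.
\end{cor}

\subsection*{Arbitrary nilsolitons}

The remaining theorems have no restriction on the step. The first removes the hypothesis in (K2).

\begin{main}\label{B}
For every nilsoliton $\n$ with constant $\lambda$, some orthogonal direct sum $\n\oplus\R^k$ is the nilpotent part of a pseudo-Iwasawa Einstein algebra with constant $\lambda$. One can take $k\le1$ if $\lambda\ne0$, and $k\le2$ if $\lambda=0$. Both bounds are optimal.
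\end{main}

The second strengthens (K3). Write $D=S+E$ for the Jordan decomposition, with $E$ nilpotent. In a Jordan basis for $E$, give each chain $u,Eu,\dots,E^{d-1}u$ the weights $1-d,3-d,\dots,d-1$. The spans of the vectors of weight at least $j$ form the \emph{weight filtration}, which depends only on $E$ \cite[1.6.1]{De}. A \emph{splitting} is a vector space grading that induces this filtration.

\begin{main}\label{C}
Let $\n$ be a nilsoliton. In every splitting, the bracket has only components of nonnegative weight, $\mu=\mu_0+\mu_1+\cdots$. Moreover:
\begin{itemize}
\item[(a)] The associated graded Lie algebra $\gr\n\cong(\n,\mu_0)$ has a nilsoliton metric of the same signature, with $\Ric=\lambda I+S$.
\item[(b)] If $E\ne0$, then $\mu_1\ne0$ in every splitting. In particular, $E$ has a Jordan block of even size, and in Lorentzian signature $E$ has rank one.
\end{itemize}
\end{main}

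Three questions are left open in \cite[Introduction and \S2]{CR}:
\begin{enumerate}
\item Is the Lie algebra $\n\rtimes_D\R$ in (K2) independent of the nilsoliton metric?
\item Eight algebras of dimension $7$ are listed as candidates for a nonsemisimple $D$, and only 257H was known to occur. Do the other seven occur?
\item Can $D$ be nonzero and nilpotent when $\lambda\ne0$?
\end{enumerate}
To my knowledge they have remained open. The later classifications in \cite{CR2} concern diagonal metrics, for which $D$ is semisimple.

\begin{main}\label{D}
\begin{itemize}
\item[(a)] Let $\n$ be a nilsoliton with $\dim\n\le7$ and $\tr D\ne0$. Then $D$ is nonsemisimple if and only if $\n\cong\mathrm{257H}$. The Lie algebra $\n\rtimes_D\R$ depends only on the Lie algebra $\n$.
\item[(b)] There is an $8$-dimensional $\n$ with two Lorentzian nilsoliton metrics whose Einstein extensions $\n\rtimes_D\R$ are not isomorphic as Lie algebras.
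\item[(c)] For each $k\ge4$, there is an $\n$ of dimension $6k+3$ with a $k$-parameter family of nilsoliton metrics whose Einstein extensions are pairwise nonisomorphic as Lie algebras.
\item[(d)] There is a $12$-dimensional nilsoliton with $\lambda\ne0$, $D\ne0$ and $D^2=0$.
\end{itemize}
\end{main}

Part (a) uses the computer-assisted list in \cite[Proposition 2.7 and Table 1]{CR}. Nothing else here relies on machine computation.

\section{Preliminaries}

Write $X^*$ for the metric adjoint, $X^s=\frac12(X+X^*)$, and $\ip{X,Y}=\tr(XY^*)$. For skew bilinear maps $\mu,\nu$, put
\[\pi(X)\mu=X\mu(\cdot,\cdot)-\mu(X\cdot,\cdot)-\mu(\cdot,X\cdot),\qquad
\ip{\mu,\nu}=\sum_{i,j}\epsilon_i\epsilon_j\ip{\mu(e_i,e_j),\nu(e_i,e_j)},\]
where $\ip{e_i,e_j}=\epsilon_i\delta_{ij}$ and $\epsilon_i=\pm1$. Then $\pi(X)^*=\pi(X^*)$. The Ricci operator of a metric Lie algebra with bracket $\mu$ is
\begin{equation}\label{ric}
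\Ric=M_\mu-\tfrac12B-(\ad H)^s,\qquad 4\tr(M_\mu X)=\ip{\pi(X)\mu,\mu},
\end{equation}
where $B$ is the Killing form, viewed as an operator. See \cite[\S2]{N}, and \cite{CR0} for arbitrary signature.

In the nilpotent case $\Ric=M_\mu$. Hence $\tr(\Ric X)=0$ for every derivation $X$, and
\begin{equation}\label{nil}
\ric(x,y)=\tfrac12\ip{\omega_x,\omega_y}-\tfrac12\ip{\ad x,\ad y},\qquad\omega_x=\ip{[\cdot,\cdot],x}.
\end{equation}
Here two-forms carry the usual determinant scalar product.

We use boost-weight decompositions, as in \cite{Hv}. Suppose the underlying space is graded as $\bigoplus V_j$, with $V_i\perp V_j$ unless $i+j=0$. The induced gradings on tensors have the same property, and taking adjoints preserves weights. If $\mu=\sum_{j\ge0}\mu_j$ and $X$ has weight $-j$, then
\begin{equation}\label{weight}
4\tr(M_\mu X)=\sum_{a+b=j}\ip{\pi(X)\mu_a,\mu_b}.
\end{equation}
Thus $M_\mu$ has no components of negative weight, and its component of weight zero is $M_{\mu_0}$.

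In examples, $e^i$ is the basis dual to $e_i$, and $e^{ij}=e^i\wedge e^j$. A Lie algebra is written as the list of components of its bracket, so $(0,0,e^{12})$ means $[e_1,e_2]=e_3$.

\section{Proof of Theorem \ref{A} and its corollary}

Write $\s=\R e\oplus\n$ with $\ad e|_\n=\delta$, and put $\tau=\tr\delta=q+2p$. A \emph{Carnot derivation} is a map $\delta+X$ with $X\in\Hom(\n/\z,\z)$. Every element of $e+\n$ acts on $\n$ by a Carnot derivation.

For $Y\in\Hom(\n/\z,\z)$, the map $I+Y$ is an automorphism of $\n$. For any Carnot derivation $D$,
\begin{equation}\label{conj}
(I+Y)D(I+Y)^{-1}=D-Y.
\end{equation}
So all Carnot derivations define isomorphic extensions.

Let $\theta\in\s^*$ satisfy $\theta(e)=1$ and $\theta(\n)=0$. Given an Einstein metric on $\s$, let $\xi$ be the vector dual to $\theta$. Put $A=\ad\xi$ and $\varepsilon=\ip{\xi,\xi}$. Then $H=\tau\xi$, and $\n=\xi^\perp$ is nondegenerate exactly when $\varepsilon\ne0$.

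\paragraph{Step 1: $A^*$ preserves $\z$.}
Let $X:\s\to\z$ be linear with $X\z=0$. Then $\pi(X)\mu$ vanishes on $\n\times\n$. For $y\in\n$, we have $(\pi(X)\mu)(e,y)=X\delta y-2Xy=-Xy$. Hence
\[(\pi(X)\mu)(x,y)=-\theta(x)Xy+\theta(y)Xx,\qquad\ip{\pi(X)\mu,\mu}=-2\ip{X,A}.\]
Both $X$ and $AX$ map into $\z$ and kill $\z$, so they are traceless. Also $\tr(BX)=0$, since $\n$ lies in the kernel of the Killing form. By \eqref{ric},
\[0=\lambda\tr X=\tr(\Ric X)=-\tfrac12(1+\tau)\tr(A^*X).\]
As $X$ is arbitrary, $A^*\z\subset\z$.

\paragraph{Step 2: if $\varepsilon=0$, then $\lambda=0$.}
In this case $\xi\in\n$, so $A$ is nilpotent. Put
\[\Delta=\ad e=I-\theta\otimes e+P,\]
where $P$ is the projection onto $\z$ along $\R e\oplus\fv$. By Step 1 and $A\xi=0$,
\[\tr(A^*\Delta)=\tr A^*-\ip{A\xi,e}+\tr(A^*|_\z)=0.\]
Next, $\tr(A\Delta)=B(\xi,e)=0$, and $\tr(B\Delta)=0$ because $\Delta\s\subset\n$. Finally, $\tr(M_\mu\Delta)=0$ because $\Delta$ is a derivation. Thus \eqref{ric} gives $\lambda\tau=0$.

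\paragraph{Step 3: the equations when $\varepsilon\ne0$.}
Replace $e$ by $\xi/\varepsilon$. Then $e\perp\n$, $\ip{e,e}=1/\varepsilon$, and $D=\ad e|_\n$ is a Carnot derivation with $D^*\z\subset\z$. By \cite[Proposition 1.10]{CR}, such an orthogonal extension is Einstein with constant $\lambda$ if and only if
\begin{equation}\label{einstein}
\Ric_\n=\lambda I+\varepsilon\bigl(\tau D^s-\tfrac12[D,D^*]\bigr),\qquad\lambda=-\varepsilon\tr\bigl((D^s)^2\bigr),
\end{equation}
and $\tr(D^*\ad x)=0$ for all $x\in\n$. The last condition follows from $D^*\z\subset\z$.

It remains to fix an arbitrary metric on $\n$ and solve \eqref{einstein} for $\varepsilon\neq0$ and a Carnot derivation $D$ preserving $\z^\perp$.

\paragraph{Step 4: the system is triangular.}
Choose complements $\z^\perp=W\oplus U$ and $\z=W\oplus Z$. Then $U$ and $Z$ are orthogonal and nondegenerate. Choose an isotropic complement $W'$ of $W$ in $(U\oplus Z)^\perp$. Give the summands of
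\[\n=W'\oplus U\oplus Z\oplus W\]
the weights $-1,0,0,1$.

The bracket takes its inputs in $W'\oplus U$ and its values in $Z\oplus W$. So it has nonnegative weights, and its weight-zero part is the bracket of $\fc\cong U\oplus Z$, extended by zero. By \eqref{weight}, $\Ric_\n=R_0+R_1+R_2$, where $R_0$ equals $\Ric_\fc$ on $U\oplus Z$ and vanishes on $W\oplus W'$.

The Carnot derivations preserving $\z^\perp$ are exactly the maps $D=D_0+D_1+D_2$ with
\[D_0=\diag(1,1,2,2),\qquad D_1\in\Hom(W',Z)\oplus\Hom(U,W),\qquad D_2\in\Hom(W',W).\]
Since $D_0^*=\diag(2,1,2,1)$, we have $[D_1,D_0^*]=0$ and $[D_2,D_0^*]=D_2$. Together with their adjoints, these give
\[[D,D^*]=2D_2^s+[D_1,D_1^*].\]
Also $\tr((D^s)^2)=(q-m)+4(p-m)+\frac92m$. So \eqref{einstein} is equivalent to the following system:
\begin{gather}
\lambda=-\varepsilon(q+4p-m/2),\label{e1}\\
\Ric_\fc=\lambda I+\varepsilon\tau\delta_\fc,\qquad m(\lambda+\tfrac32\varepsilon\tau)=0,\label{e2}\\
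R_1=\varepsilon\tau D_1^s,\qquad R_2=\varepsilon(\tau-1)D_2^s-\tfrac\varepsilon2[D_1,D_1^*].\label{e3}
\end{gather}
Equation \eqref{e1} gives $\lambda\ne0$, since $m\le p$. This completes (a). For given $\lambda$, it also determines $\varepsilon$.

Given \eqref{e1}, the second equation in \eqref{e2} says that $m\in\{0,2p-q\}$. For these $m$, the first is equivalent to $\Ric_\fc\in\lambda I+\R\delta_\fc$. Indeed, this is vacuous if $\fc=0$. Otherwise, if $\Ric_\fc=\lambda I+\kappa\delta_\fc$, then $\tr(\Ric_\fc\delta_\fc)=0$ gives
\[\kappa=-\lambda\,\frac{q+2p-3m}{q+4p-5m},\]
which equals $\varepsilon\tau$ for both values of $m$.

The equations \eqref{e3} can always be solved. Taking adjoints exchanges $\Hom(W',Z)$ with $\Hom(Z,W)$, and $\Hom(U,W)$ with $\Hom(W',U)$. Hence $D_1\mapsto D_1^s$ is a bijection onto the self-adjoint maps of weight one, and the first equation has a unique solution. Since $\tau>1$, the second has a solution $D_2$, unique up to a skew $Y\in\Hom(W',W)$.

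For such a $Y$, the automorphism $I+Y=\exp Y$ is an isometry. By \eqref{conj}, all solutions therefore give isometrically isomorphic extensions. Conversely, every automorphism of $\s$ preserves $\n$. This proves (b).

For (c), note that $\n$ is both the derived algebra and the nilradical of $\s$. So $\n\oplus\R e$ is the only standard decomposition. If $m=0$, then $D=D_0$ is self-adjoint. If $D$ is self-adjoint, then $D_0=D_0^*$, so $m=0$. \qed

\begin{proof}[Proof of the Corollary]
Let $\s$ be solvable with nilradical $\n$. By $(*)$, the coefficient of $\delta$ in $\ad x|_\n$ defines a linear form on $\s$. Its kernel is a nilpotent ideal containing $\n$, so it equals $\n$. Hence $\s$ is either $\n$ or its Carnot extension. The first case is excluded for an Einstein metric, since it gives $0=\tr(\Ric_\n\delta)=\lambda\tau$.

Now suppose $\Ric_\n=\lambda I+D$ with $D\in\Der\n$. The same trace identity shows that $D$ is a nonzero multiple of a Carnot derivation. It is self-adjoint, so $m=0$ and $D\in\R\delta_\fc$. Thus the nilsolitons with constant $\lambda$ are exactly the metrics with $m=0$ in Theorem~\ref{A}(b). The other possibility, $0<m=2p-q\le p$, requires $p\le q<2p$.

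For sharpness, put $d=q-p$ and fix $U\subset\fv$ of dimension $2d$ and $W\subset\z$ of dimension $2p-q$. Passing from $\mu$ to the induced bracket $\Lambda^2U\to\z/W$ is a linear surjection.

An open dense set of brackets $\Lambda^2\R^{2d}\to\R^d$ admit a Riemannian nilsoliton metric with derivation proportional to $\delta$. For $d\ge3$ this is \cite[Theorem 4]{N}, which applies to all types with $q\ge6$ and $2<p<\binom q2-2$. For $d=1,2$ the generic algebras are $\mathfrak h_3$, $\mathfrak h_3\oplus\mathfrak h_3$ and $\mathfrak h_3\otimes\mathbb C$, and their usual metrics work. For $d=0$ there is nothing to check.

Rescale this metric, by a negative factor if necessary, to obtain the constant $\lambda$. Write $\fv=W'\oplus U$ and $\z=Z\oplus W$. Extend the metric orthogonally from $U\oplus Z$ by making $W'$ and $W$ dual isotropic subspaces. Theorem~\ref{A} now applies with $m=2p-q>0$.
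\end{proof}

The genericity of $(*)$ is classical. For completeness, here is a proof using the index argument of Andreev, Vinberg and Elashvili \cite{AVE}.

\begin{lemma}\label{generic}
If $q\ge7$ and $3\le p<q(q-1)/4$, then $(*)$ holds on a nonempty Zariski open subset of $\mathcal V=\Hom(\Lambda^2\fv,\z)$.
\end{lemma}

\begin{proof}
For surjective $\mu$, condition $(*)$ says that the stabilizer $\mathfrak k$ of $\mu$ in $\mathfrak l=\mathfrak{gl}(\fv)\oplus\mathfrak{gl}(\z)$ is $\R\delta$. This is Zariski open, so one example suffices.

By \cite[Theorem 4]{N}, a generic $\mu$ has a Riemannian nilsoliton metric with derivation proportional to $\delta$. By Rosenlicht's theorem, at a generic $\mu$ the differentials of the rational invariants cut out $\pi(\mathfrak l)\mu$. Hence $\mathfrak k$ acts trivially on $\mathcal V/\pi(\mathfrak l)\mu$. Choose $\mu$ with both properties.

The operator $\Ric$ is a nonzero scalar on each of $\fv$ and $\z$. So for $X\in\mathfrak k$,
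\[\|\pi(X^*)\mu\|^2=4\tr(\Ric[X,X^*])=0.\]
Thus $\mathfrak k$ is closed under adjoints. If $\mathfrak k\ne\R\delta$, it contains a symmetric or skew $X\ne0$ that is traceless on $\fv$. Since $\tr(\Ric X)=0$, it is also traceless on $\z$.

The nonzero eigenvalues of $\pi(X)$ on $\mathcal V$ occur, with multiplicity, among those of $\ad X$ on $\mathfrak l$. They are all real or all imaginary. Put $a=|\tr X^2|_\fv|$ and $b=|\tr X^2|_\z|$. Comparing sums of squares gives
\[p(q-2)a+\tbinom q2b\le2qa+2pb.\]
This is impossible, because $p(q-2)>2q$ and $\binom q2>2p$.
\end{proof}

\section{Proof of Theorem \ref{C}}

The maps $S$ and $E$ are commuting self-adjoint derivations, and $S$ has real eigenvalues by (K3). We use the canonical form of a self-adjoint operator \cite[Theorem 5.1.1]{GLR}. Each eigenspace of $S$ is an orthogonal sum of blocks with bases $u_1,\dots,u_d$ such that
\[Eu_i=u_{i+1},\qquad\ip{u_i,u_j}=\pm\delta_{i+j,d+1}.\]
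The sign is fixed on each block, and $u_0=u_{d+1}=0$. Define
\[hu_i=(2i-d-1)u_i,\qquad Fu_{i+1}=i(d-i)u_i.\]
Then $(E,h,F)$ is an $\mathfrak{sl}_2$-triple commuting with $S$. The map $h$ is skew and $F$ is self-adjoint. The eigenspaces of $h$ give a splitting to which \eqref{weight} applies.

Since $\pi(E)\mu=0$, the bracket is a sum of highest weight vectors. Hence $\mu=\sum_{j\ge0}\mu_j$, and $\mu_0$ is $\mathfrak{sl}_2$-invariant. In particular, $\mu$ respects the filtration, so it has nonnegative weights in every splitting.

In $\Ric=(\lambda I+S)+E$, the two terms have weights $0$ and $2$. Thus \eqref{weight} gives $M_{\mu_0}=\lambda I+S$. Also $\pi(S)\mu_j=0$ for all $j$, because $[S,h]=0$. This proves (a).

Now suppose $E\ne0$, and apply \eqref{weight} to $F$. The terms involving $\mu_0$ vanish, since $\pi(F)$ is self-adjoint and kills $\mu_0$. We obtain
\begin{equation}\label{positive}
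\ip{\pi(F)\mu_1,\mu_1}=4\tr(EF)>0.
\end{equation}
So $\mu_1\ne0$ in this splitting.

Any other splitting is the image of this one under a map $I+Y+\cdots$, where $Y$ has weight one and the omitted terms have higher weight. This replaces $\mu_1$ by $\mu_1-\pi(Y)\mu_0$. Suppose, for a contradiction, that $\mu_1=\pi(Y)\mu_0$. Projecting onto the kernel of $\ad S$, we may assume $[S,Y]=0$.

On the centralizer of $S$, put $\beta(X,X')=\ip{\pi(X)\mu_0,\pi(X')\mu_0}$. If $P$ is self-adjoint and $Q$ is skew, then
\[2\beta(P,Q)=\ip{\pi([P,Q])\mu_0,\mu_0}=4\tr\bigl((\lambda I+S)[P,Q]\bigr)=0.\]
Also $\beta([F,X],X')=\beta(X,[F,X'])$, because $\pi([F,X])\mu_0=\pi(F)\pi(X)\mu_0$.

Write $Y=P+Q$ with $P$ self-adjoint and $Q$ skew. Then $[F,P]$ is skew, and $[F,Q]$ is self-adjoint of weight $-1$. Therefore
\begin{align*}
\ip{\pi(F)\mu_1,\mu_1}&=\beta([F,P],Q)+\beta([F,Q],P)=2\beta([F,Q],Y)\\
&=2\ip{\pi([F,Q])\mu_0,\mu_1}=4\tr(\Ric[F,Q]).
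\end{align*}
The last trace vanishes, since $\Ric$ has no component of weight one. This contradicts \eqref{positive}.

If all Jordan blocks had odd size, all weights would be even and $\mu_1$ would vanish. Finally, a block of size $d$ contains an isotropic subspace of dimension $\lfloor d/2\rfloor$. In Lorentzian signature there is therefore only one nontrivial block, of size $2$ or $3$. Size $3$ has just been excluded. \qed

\section{Proof of Theorem \ref{D}(a)}

By (K3) we have $\lambda\ne0$, and we may assume $S=-\lambda N$ for any chosen Nikolayevsky derivation $N$.

Suppose $E\ne0$. By \cite[Proposition 2.7 and Table 1]{CR}, $\n$ is one of the eight algebras below, with $N$ and $E$ as stated. Put $t(X)=\tr((I-N)X)$. Theorem~\ref{C}(a) gives
\begin{equation}\label{test}
t(X)=0\qquad\text{for all }X\in\Der(\gr\n).
\end{equation}
We exclude the first seven algebras.

\paragraph{147D.}
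The bracket is $(0,0,0,e^{12},e^{23},-e^{13},e^{26}+e^{16}+e^{15}-2e^{34})$, and $E$ is a multiple of $e^1\otimes e_2-e^6\otimes e_5$. The weights $(-1,1,0,0,1,-1,0)$ give a splitting. The term $e^{16}\otimes e_7$ has weight two and all others have weight zero. This contradicts Theorem~\ref{C}(b).

\paragraph{1357L.}
The bracket is
\[(0,0,e^{12},0,e^{13}+e^{24},e^{14},\tfrac12e^{34}+\tfrac12e^{26}+e^{15}+e^{23}).\]
Here $N=\frac5{17}\diag(1,2,3,2,4,3,5)$, and $E$ is a multiple of $e^2\otimes e_4+e^3\otimes e_6$. The weights are $(0,-1,-1,1,0,1,0)$, so $\mu_0$ is obtained by deleting $e^{13}$ and $e^{23}$. Its derivation $X=\diag(1,0,1,0,0,1,1)$ has $t(X)=8/17$, contradicting \eqref{test}.

\paragraph{12457K.}
The bracket is $(0,0,e^{12},e^{13},e^{23},e^{24}+e^{15},e^{14}+e^{16}+e^{34})$. Here
\[N=\tfrac12\diag(1,0,1,2,1,2,3),\qquad E=a\,e^1\otimes e_5+b(-e^1\otimes e_3+e^3\otimes e_5+e^4\otimes e_6).\]
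If $b\ne0$, the weights are $(-2,0,0,-1,2,1,0)$, and $e_7$ spans a direct factor of $\gr\n$. The derivation $X=e^7\otimes e_7$ has $t(X)=-1/2$.

If $b=0$, the weights are $(-1,0,0,0,1,0,0)$, and $\mu_0=(0,0,0,0,0,e^{24}+e^{15},e^{34})$. The derivation $X=\diag(1,1,0,0,0,1,0)$ has $t(X)=3/2$.

\paragraph{13457G.}
The bracket is $(0,0,e^{12},e^{13},e^{14},e^{23},e^{16}+e^{25}-e^{34}+e^{24})$, and $N=\frac23\diag(0,1,1,1,1,2,2)$. Let $V$ be the span of $e_2,\dots,e_5$, and put $T=\ad e_1|_V$. Then
\[E|_V=aT+bT^2+cT^3,\qquad Ee_6=(a+2b)e_7,\qquad Ee_1=Ee_7=0.\]
If $a+2b\ne0$, all weights on the span of $e_2,\dots,e_7$ are odd, so $\mu_0(V,V)=0$. The derivation $X=\diag(0,0,0,0,0,1,1)$ has $t(X)=-2/3$.

If $a+2b=0$ and $a\ne0$, the weights are $(0,-3,-1,1,3,0,0)$, and $\mu_0=(e^{16}+e^{25}-e^{34})\otimes e_7$. If $a=b=0$, the weights are $(0,-1,0,0,1,0,0)$, and $\mu_0$ has the one additional term $e^{13}\otimes e_4$. In both cases $X=\diag(2,0,-1,1,0,-2,0)$ is a derivation with $t(X)=8/3$.

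\paragraph{12357B, 12357B1 and 12457B.}
Here $N$ is $0$ on a plane $L$ and $1$ on a five-dimensional space $V$. Use the splitting given by $h$. Then $\gr\n=L\ltimes_\rho V$, where $L$ and $V$ are abelian and $\rho(L)$ consists of commuting nilpotent maps. The map $\rho$ is $\mathfrak{sl}_2$-equivariant. To contradict \eqref{test}, it suffices to find a derivation preserving $L$ and $V$ with nonzero trace on $L$.

If $\rho(x)^2=0$ for all $x\in L$, then $\rho(L)^2=0$ by polarization. Take the identity on $L\oplus\rho(L)V$ and zero on a complement of $\rho(L)V$ in $V$.

This covers the case $E|_L\ne0$. Indeed, by the table that case occurs only for
\[\mathrm{12457B}=(0,0,e^{12},e^{13},0,e^{14}+e^{25},e^{16}+e^{35}+e^{25}),\]
with $E(L)=\R e_5$. Since $(\ad e_5)^2=0$, we get $\rho(e_5)^2=0$. The group $\mathrm{SL}_2(\R)$ is transitive on $L\setminus\{0\}$, so $\rho(x)^2=0$ for all $x$.

It remains to treat the case where $E|_L=0$ and some $T=\rho(x)$ has $T^2\ne0$. Now $\rho(L)$ commutes with the nontrivial action of $\mathfrak{sl}_2$ on $V$. Since $T$ is nilpotent and $T^2\ne0$, some irreducible summand has multiplicity at least three. So $V=\R^2\oplus V_0$, with $V_0$ trivial of dimension three.

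Thus $\rho(L)$ kills $\R^2$, and $T$ is a single Jordan block on $V_0$. It follows that $\rho(L)\subset\R T+\R T^2$. Complete $x$ to a basis $x,y$ of $L$ with $\rho(y)\in\R T^2$. Set $Xx=x$ and $Xy=2y$, and choose $X|_V$ with $[X|_V,T]=T$. This is the required derivation.

\paragraph{257H.}
The bracket is $(0,0,0,0,e^{12},e^{34},e^{13}+e^{25})$, with $N=\frac13\diag(2,1,2,2,3,4,4)$ and $E=c\,e^3\otimes e_4$. A nilsoliton with $c\ne0$ is given in \cite[Example 2.5]{CR}. We show that $c=0$ is impossible.

Let $V$ be the span of $e_1,e_3,e_4$, and let $Z$ be the span of $e_6,e_7$. The eigenspaces of $N$, including $V$ and $Z$, are mutually orthogonal. If $c=0$, then $\ip{\pi(X)\mu,\mu}=4\lambda t(X)=0$ for each of
\[X=e^1\otimes e_3,\quad e^1\otimes e_4,\quad e^4\otimes e_3,\quad e^6\otimes e_7,\quad e^3\otimes e_3-e^4\otimes e_4 .\]
Up to sign, the corresponding tensors $\pi(X)\mu$ are
\[e^{14}\otimes e_6,\quad e^{13}\otimes e_6,\quad e^{14}\otimes e_7,\quad e^{34}\otimes e_7,\quad e^{13}\otimes e_7.\]
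So $\nu=e^{34}\otimes e_6+e^{13}\otimes e_7$ is orthogonal to five of the six basis elements of $\Lambda^2V^*\otimes Z$. Its metric dual therefore has tensor rank at most one. But duality for a tensor product metric preserves rank, and $\nu$ has rank two. Hence $c\ne0$.

The automorphisms that rescale $e_4$ and $e_6$ by a common factor fix $N$ and act transitively on the nonzero values of $c$. For every other algebra, $D=-\lambda N$. In all cases $D$ is thus unique up to scale and automorphism. \qed

\section{Proof of Theorem \ref{D}(b)--(d)}

We use a standard observation. Let $D,D'$ be invertible derivations of a nilpotent $\n$, with the same nonzero trace. If $\n\rtimes_D\R\cong\n\rtimes_{D'}\R$, then $D$ and $D'$ are conjugate under $\Aut\n$.

Indeed, an isomorphism preserves the derived algebra $\n$ and sends the generator $e$ to $ce'+x$, with $c\ne0$ and $x\in\n$. Since $D'$ is invertible, inner automorphisms remove $x$ successively along the lower central series. So $D$ is conjugate to $cD'$, and the traces give $c=1$.

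\subsection*{Part (b)}

The example is a Lorentzian double extension, in the spirit of \cite{YD}. Take
\[\n=(0,0,0,e^{12},e^{13},e^{24}+e^{35}+e^{17},0,e^{23}).\]
It is graded by $S=\diag(1,1,1,2,2,3,2,2)$. The Jacobi identity need only be checked on $e_1,e_2,e_3$, where all three terms vanish.

Let $e_1,\dots,e_6$ be orthonormal. Let $e_7,e_8$ be null and orthogonal to them, with $\ip{e_7,e_8}=r>0$. The forms $\omega_{e_i}$ are mutually orthogonal, and so are the maps $\ad e_i$. Their squared norms are, respectively,
\[(0,0,0,1,1,2,r^2,0)\qquad\text{and}\qquad(2,2,2,1,1,0,1,0).\]
By \eqref{nil},
\[\Ric=-2I+S+\frac{r^2-1}{2r}\,e^7\otimes e_8 .\]
The map $e^7\otimes e_8$ is a derivation commuting with $S$. So all these metrics are nilsolitons, and $D$ is semisimple exactly when $r=1$. The extensions for $r=1$ and $r=2$ are not isomorphic. \qed

\subsection*{Attaching Heisenberg planes}

Let $\fb$ be a metric nilpotent Lie algebra. Choose central elements $z_i$ and $z_{ij}=-z_{ji}$, and real numbers $t_i$. Adjoin planes $P_i$ with bases $x_i,y_i$, the only new brackets being
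\[[x_i,y_i]=z_i,\qquad[x_i,x_j]=z_{ij}.\]
The result is a nilpotent Lie algebra. Make $\fb$ and the planes mutually orthogonal, and give $P_i$ the metric $g_i$ defined by
\[\ip{x_i,x_i}=0,\qquad\ip{x_i,y_i}=1,\qquad\ip{y_i,y_i}=-t_i .\]

\begin{lemma}\label{planes}
Suppose that $\ip{z_i,z_{ij}}=0$ and $t_it_jz_{ij}=0$ for all $i,j$. Then
\[\ric=\ric_\fb-\frac12\sum_i z_i^\flat\otimes z_i^\flat+\frac12\sum_i\ip{z_i,z_i}g_i-\frac12\sum_{i,j,l}t_j\ip{z_{ij},z_{lj}}\,x^i\otimes x^l .\]
\end{lemma}

\begin{proof}
The dual basis satisfies $\ip{x^i,x^i}=t_i$, $\ip{x^i,y^i}=1$ and $\ip{y^i,y^i}=0$. The forms $x^i\wedge y^i$ and $x^i\wedge x^j$, for $i<j$, are orthogonal to each other and to $\Lambda^2\fb^*$. Their squared norms are $-1$ and $t_it_j$. So the first term of \eqref{nil} changes by $-\frac12\sum z_i^\flat\otimes z_i^\flat$.

The maps $\ad y_i=-x^i\otimes z_i$ and $\ad x_i=y^i\otimes z_i+\sum_jx^j\otimes z_{ij}$ are orthogonal to $\ad\fb$. They satisfy
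\begin{gather*}
\ip{\ad y_i,\ad y_l}=\delta_{il}t_i\ip{z_i,z_i},\qquad\ip{\ad x_i,\ad y_l}=-\delta_{il}\ip{z_i,z_i},\\
\ip{\ad x_i,\ad x_l}=\sum_jt_j\ip{z_{ij},z_{lj}}.
\end{gather*}
Substituting in \eqref{nil} gives the formula.
\end{proof}

\subsection*{Part (c)}

Let $\fb$ be abelian with orthonormal basis $z_0,\dots,z_{2k}$, and attach planes $P_0,\dots,P_{2k}$. Set
\[z_{ij}=\sum_{1\le l\le k,\ l\ne i,j}z_l\quad(1\le i<j\le k),\qquad z_{i,k+i}=z_0\quad(1\le i\le k).\]
All other $z_{ij}$ with $i<j$ are zero. This defines a two-step algebra $\n$ of dimension $6k+3$, with $\fv=\bigoplus P_i$.

For $s\in(0,\infty)^k$, put $t_0=\dots=t_k=0$ and $t_{k+i}=-2s_i$. Lemma~\ref{planes} gives
\[\Ric=\tfrac32I+(-\delta+E_s),\qquad E_s=\sum_{i=1}^ks_i\,x^i\otimes y_i\in\Der\n .\]
Suppose the extensions for $s$ and $s'$ are isomorphic. Then some $f\in\Aut\n$ commutes with $\delta$ and satisfies $fE_s=E_{s'}f$.

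Let $\omega_l$ be the $z_l$-component of the bracket. On $\fv$, the form $\sum\zeta_l\omega_l$ has determinant $\prod\zeta_l^2$. This polynomial is preserved by $f$ up to a factor. Hence there are a permutation $\sigma$ and nonzero numbers $\gamma_l$ with
\[fz_l=\gamma_lz_{\sigma(l)},\qquad\omega_{\sigma(l)}(f\cdot,f\cdot)=\gamma_l\omega_l .\]
We also have $[u,E_su]=\sum_{i=1}^ks_ix^i(u)^2z_i$. Applying $f$ shows that $\sigma$ preserves $\{1,\dots,k\}$, and that for $1\le i\le k$,
\[x^{\sigma(i)}\circ f=\alpha_ix^i,\qquad s'_{\sigma(i)}\alpha_i^2=\gamma_is_i\]
for some $\alpha_i\ne0$.

For $1\le l\le k$, we have $x^l\wedge\omega_l=\sum_{1\le i<j\le k}x^l\wedge x^i\wedge x^j$. Pulling these forms back by $f$ gives $|\alpha_i\alpha_j|=|\gamma_l|$ for all distinct $i,j,l\in\{1,\dots,k\}$. Since $k\ge4$, all the $|\alpha_i|$ are equal, and $|\gamma_i|=\alpha_i^2$. Thus $s'_{\sigma(i)}=s_i$.

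The parameters $0<s_1<\dots<s_k$ therefore give pairwise nonisomorphic extensions. \qed

\subsection*{Part (d)}

We start from a Lie algebra used in \cite{CR0}, with a different metric:
\[\fb=(0,0,0,0,e^{12}+e^{34},e^{14}-e^{23},e^{16}-e^{24}+e^{35},-e^{13}+e^{26}+e^{45}).\]
For the diagonal metric $(u,v,u,v,w,w,r,r')$, put
\[a=\frac w{uv},\qquad b=\frac r{uw},\qquad b'=\frac{r'}{vw},\qquad c=\frac r{v^2},\qquad c'=\frac{r'}{u^2}.\]
By \eqref{nil}, $2\Ric_\fb$ is diagonal, with the following entries:
\[\begin{array}{c|c|c|c|c}
e_1,e_3&e_2,e_4&e_5,e_6&e_7&e_8\\\hline
-2a-b-c'&-2a-b'-c&2a-b-b'&2b+c&2b'+c'
\end{array}\]
Let $u,v$ be the positive solution of $v=\frac{231}{31}u^2$ and $u=\frac{273}{29}v^2$. Put $w=-21uv$, $r=62v^2$ and $r'=58u^2$. Then
\[(a,b,b',c,c')=(-21,-22,-26,62,58),\qquad\Ric_\fb=3I+6\,e^7\otimes e_7 .\]
Attach two planes, with
\[z_1=z_2=\sqrt{6/r}\;e_7,\qquad z_{12}=e_8,\qquad t_1=0,\qquad t_2=-2/r'.\]
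On the resulting $12$-dimensional algebra, Lemma~\ref{planes} gives
\[\Ric=3I+x^1\otimes y_1 .\]
The map $x^1\otimes y_1$ is a nonzero derivation with square zero. \qed

\section{Proof of Theorem \ref{B}}

Suppose $\lambda\ne0$. If $\tr D\ne0$, apply (K2). Otherwise, $\n\oplus\R$ is a nilsoliton with derivation $D\oplus(-\lambda)$. This has nonzero trace, so (K2) applies to it.

By \cite[Corollary 3.13]{CR}, the nilpotent part of a pseudo-Iwasawa Einstein algebra with $\lambda\ne0$ has $D=0$ or $\tr D\ne0$. So the example in Theorem~\ref{D}(d) requires $k\geq1$.

Suppose $\lambda=0$, so that $D$ is nilpotent. Give $\R^2=\mathbb C$ the metric $\operatorname{Re}(zw)$, and let $J$ be multiplication by $1+i$. Then $J$ is self-adjoint, $\tr J=2$ and $\tr J^2=0$.

Let $\fa$ have a basis of null vectors $a_1,a_2$ with $\ip{a_1,a_2}=2$. Let them act on $\n\oplus\R^2$ by $D\oplus0$ and $0\oplus J$. Then $H=a_1$, and the trace form vanishes on $\fa$. By (K1), the extension is Ricci-flat.

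For optimality, take $\n=(0,0,e^{12},e^{13})$. It has a nilsoliton metric with $\lambda=0$ and $D\ne0$ \cite[Example 2.4]{CR}. By (K1), a Ricci-flat pseudo-Iwasawa extension of $\n\oplus\R^k$ has $H\ne0$. It therefore provides a derivation $X$ of $\n\oplus\R^k$ with $\tr X\ne0$ and $\tr X^2=0$. Such an $X$ has nonreal eigenvalues.

However, $\mathfrak g=\n\oplus\R$ has a complete flag of ideals preserved by all derivations. Writing $\mathfrak g'=[\mathfrak g,\mathfrak g]$, and $C$ for centralizers in $\mathfrak g$, this flag is
\[[\mathfrak g,\mathfrak g']\subset\mathfrak g'\subset\mathfrak g'+C(\mathfrak g)\subset C(\mathfrak g')\subset\mathfrak g .\]
So all derivations of $\n\oplus\R$, and hence of $\n$, have real eigenvalues. Thus this example requires $k\geq2$. \qed

\begin{thebibliography}{99}

\bibitem{AVE} E.~M. Andreev, E.~B. Vinberg, A.~G. Elashvili, Orbits of greatest dimension in semi-simple linear Lie groups, \emph{Funct. Anal. Appl.} 1 (1967), 257--261.

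\bibitem{CR0} D. Conti, F.~A. Rossi, Einstein nilpotent Lie groups, \emph{J. Pure Appl. Algebra} 223 (2019), 976--997.

\bibitem{CR} D. Conti, F.~A. Rossi, Indefinite nilsolitons and Einstein solvmanifolds, arXiv:2105.09209.

\bibitem{CR2} D. Conti, F.~A. Rossi, Nice pseudo-Riemannian nilsolitons, arXiv:2107.07767.

\bibitem{CRS} D. Conti, F.~A. Rossi, R. Segnan Dalmasso, A construction of Einstein solvmanifolds not based on nilsolitons, arXiv:2312.03125.

\bibitem{De} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem{GLR} I. Gohberg, P. Lancaster, L. Rodman, \emph{Indefinite Linear Algebra and Applications}, Birkh\"auser, 2005.

\bibitem{He} J. Heber, Noncompact homogeneous Einstein spaces, \emph{Invent. Math.} 133 (1998), 279--352.

\bibitem{Hv} S. Hervik, Left-invariant pseudo-Riemannian metrics on Lie groups: the null cone, arXiv:2402.03536.

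\bibitem{L1} J. Lauret, Ricci soliton homogeneous nilmanifolds, \emph{Math. Ann.} 319 (2001), 715--733.

\bibitem{L2} J. Lauret, Einstein solvmanifolds are standard, \emph{Ann. of Math.} 172 (2010), 1859--1877.

\bibitem{N} Y. Nikolayevsky, Einstein solvmanifolds and the pre-Einstein derivation, \emph{Trans. Amer. Math. Soc.} 363 (2011), 3935--3958. Numbering as in arXiv:0802.2137.

\bibitem{R} F.~A. Rossi, New special Einstein pseudo-Riemannian metrics on solvable Lie algebras, arXiv:2112.06577.

\bibitem{Y} Z. Yan, Pseudo-Riemannian Einstein metrics on noncompact homogeneous spaces, \emph{J. Geom.} 111 (2020).

\bibitem{YD} Z. Yan, S. Deng, Double extensions on Riemannian Ricci nilsolitons, \emph{J. Geom. Anal.} (2021).

\end{thebibliography}
\end{document}
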